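\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\renewcommand{\O}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ki}{K_\infty}
\newcommand{\rhob}{\bar\rho}
\newcommand{\vep}{\varepsilon}
\newcommand{\hB}{\hat B}
\newcommand{\hK}{\hat K}
\newcommand{\hQ}{\hat{\Q}}
\newcommand{\Sha}{\mathrm{III}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
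\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Residually dihedral $\mu$-invariants]{Anticyclotomic $\mu$-invariants of residually dihedral modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ and a prime $p\geq5$ of good ordinary reduction. Greenberg \cite{G99} conjectured that the cyclotomic $\mu$-invariant of $E$ is zero whenever $E[p]$ is irreducible. Geng and Zhai \cite{GZ} have recently proved this, for each $E$, for all but finitely many $p$. The full conjecture is open, and this paper does not settle it. Our subject is the same question over the anticyclotomic $\Z_p$-extension $\Ki$ of an imaginary quadratic field $K$, when the root number of $E/K$ is $+1$.

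Here the known results are positive. Vatsal \cite{Vmu} showed that the anticyclotomic $p$-adic $L$-function, normalized by Gross' period, has $\mu$-invariant zero when $E[p]$ is irreducible. Pollack and Weston \cite{PW}, extending the Euler system of Bertolini and Darmon \cite{BD}, proved the same for the Selmer group under a large image hypothesis. They also found that other normalizations change $\mu$ by a sum of local Tamagawa exponents. The analytic results are generalized in \cite{CH,Hung}. In all of these theorems the hypotheses force the residual representation to remain absolutely irreducible over $K$.

This paper concerns the other possibility, in which the residual representation is induced from $K$. We compute the algebraic and analytic $\mu$-invariants exactly and show that they agree. They need not vanish, so the anticyclotomic form of Greenberg's conjecture is false in general. When they are positive, they measure the depth of a global congruence.

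Let $f=\sum a_nq^n$ be a $p$-ordinary newform of weight two, trivial character and level $N$ prime to $p$, with coefficients in a $p$-adic integer ring $\O$ with maximal ideal $\p$. Let $\rhob$ be its residual representation.
\begin{quote}
We say that $f$ satisfies \emph{hypothesis} D if:
\begin{enumerate}
\item $a_\ell\equiv0\pmod\p$ for every prime $\ell\nmid N$ inert in $K$;
\item for every prime $q\mid N$ inert in $K$, the inertia group at $q$ fixes no non-zero vector of $\rhob$.
\end{enumerate}
\end{quote}
The first condition implies that $\rhob$ is absolutely irreducible and induced from $K$. Nothing is required at primes of $N$ which split or ramify in $K$. Set
$$m=m(f)=\min\{\ord_\p(a_\ell):\ \ell\nmid N\text{ inert in }K\}.$$
This is the depth of the congruence between $f$ and its twist by the character of $K$. It is finite unless $f$ has complex multiplication by $K$. There is always a newform $g$ with complex multiplication by $K$ which satisfies hypothesis D and has residual representation $\rhob$ (Lemma~\ref{lem:cm}). Let $W(\rhob)$ be the root number of $g$ over $\Q$. It does not depend on the choice of $g$.

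\begin{theorem}\label{thm:main}
Assume that $f$ satisfies hypothesis {\rm D} and does not have complex multiplication by $K$. Then $f$ has root number $+1$ over $K$, and $\Sel(\Ki,f)$ is cotorsion over the Iwasawa algebra $\Lambda$.
\begin{enumerate}
\item If $W(\rhob)=+1$, then
$$\mu\bigl(\Sel(\Ki,f)\bigr)=\mu\bigl(L_p(\Ki,f)\bigr)=0.$$
\item If $W(\rhob)=-1$, then
$$\mu\bigl(\Sel(\Ki,f)\bigr)=\mu\bigl(L_p(\Ki,f)\bigr)=2m.$$
More precisely, the $\p$-power torsion submodule of $\Sel(\Ki,f)^\vee$ is pseudo-isomorphic to $(\Lambda/\p^m)^2$.
\end{enumerate}
\end{theorem}

In particular, the $\mu$-part of the main conjecture holds for these forms. The second case does occur for elliptic curves.

\begin{theorem}\label{thm:ell}
Let $K=\Q(i)$ and $p=5$. There are elliptic curves $E/\Q$ without complex multiplication, with infinitely many distinct $j$-invariants, such that:
\begin{enumerate}
\item $E$ has good ordinary reduction at $5$, and $E[5]$ is absolutely irreducible;
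\item the Selmer group over $\Ki$ of every curve $K$-isogenous to $E$ is cotorsion with positive $\mu$-invariant;
\item over the layers $K_n$ of $\Ki$, the rank of $E$ is bounded and
$$\dim_{\F_5}\Sha(E/K_n)[5]=2\cdot5^n+O(1).$$
\end{enumerate}
\end{theorem}

Positivity alone is to be expected from Greenberg's theorem \cite{G83} that a CM curve of root number $-1$ has a large anticyclotomic Selmer group. The content of Theorem~\ref{thm:main} is the exact value. For Hecke characters, Finis \cite{Finis} and Hsieh \cite{Hsieh} expressed the anticyclotomic $\mu$-invariant as a sum of local terms. Residually reducible representations over $K$ are also studied in \cite{KR}.

The admissible primes of \cite{BD,PW} do not exist in our situation: an inert prime $\ell$ has $a_\ell\equiv0$, so it can raise the level only if $\ell\equiv-1\pmod p$. Nekov\'a\v r \cite{Nek} has extended the level raising method to small residual images, obtaining finiteness theorems with error terms. We need an argument with no error term in the $\mu$-invariant.

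The proof has three steps. The quaternionic form attached to $f$ lives on a space with two halves, and all of the relevant Gross points lie in one of them. By the method of Vatsal and Cornut \cite{Vunif,Vmu,Cornut}, the analytic $\mu$-invariant is $2\nu$, where $\nu\leq m$ is the valuation of the form on that half. Next, level raising at Kolyvagin's primes \cite{Koly} shows that $\p^\nu$ kills the $\mu$-part of the Selmer group. Finally, if $\nu>0$, then a Kolyvagin derivative of the theta element at a single inert prime sees the other half and is non-zero modulo $\p$. An isotropy argument, of the kind used in \cite{Howard,MR}, then produces a quotient $(\Lambda/\p^m)^2$ of the $\mu$-part. This forces $\nu=m$. No multiplicity one theorem modulo $\p$ is needed.

Section~\ref{sec:dih} collects the consequences of hypothesis D. Section~\ref{sec:theta} treats the analytic side, and Section~\ref{sec:sel} sets up the Selmer groups. The Euler system argument is in Section~\ref{sec:ann}. Theorems~\ref{thm:main} and~\ref{thm:ell} are proved in Sections~\ref{sec:mu} and~\ref{sec:ell}.

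\section*{Notation}

Throughout, $p\geq5$, and embeddings of $\bar\Q$ into $\bar\Q_p$ and $\mathbf C$ are fixed. Let $D$ be the discriminant of $K$, $\chi$ its quadratic character, and $c$ complex conjugation. Put $\Gamma=\Gal(\Ki/K)$ and $\Gamma_n=\Gal(K_n/K)\cong\Z/p^n\Z$. Let $\Lambda=\O[[\Gamma]]=\O[[t]]$, where $1+t$ is a topological generator of $\Gamma$, and let $\Lambda_\p$ be its localization at $\p\Lambda$. We normalize $\mu$-invariants by $\mu(\Lambda/\p)=1$, and we write $k=\O/\p$. Our assertions are unaffected by enlarging $\O$.

The form $f$ is as in the introduction and satisfies hypothesis D. \emph{We allow $f$ to have complex multiplication by $K$}, in which case $m=\infty$ and $\p^m=0$. Let $\rho:G_\Q\to\GL(T)$ be its Galois representation on an $\O$-lattice $T$, with determinant the cyclotomic character $\vep$. Put $A=T\otimes\Q_p/\Z_p$ and $T_j=T/\p^jT\cong A[\p^j]$. At a place above $p$, the ordinary submodule and its unramified quotient are denoted by $F^+$ and $F^-$. Finally, $S$ is the set of primes dividing $Np$, and $S_0$ is the set of primes dividing $N$ which do not split in $K$.

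\section{Dihedral congruences}\label{sec:dih}

\subsection{The representation modulo $\p^m$}

\begin{lemma}\label{lem:rep}~
\begin{enumerate}
\item The prime $p$ splits in $K$, say $p=\fv\bar\fv$.
\item For each integer $1\leq j\leq m$ we have $T_j=\Ind_K^\Q\psi_j$ for a character $\psi_j:G_K\to(\O/\p^j)^\times$. The line $F^+T_j$ is $\psi_j$ at $\fv$ and $\psi_j^c$ at $\bar\fv$. Moreover $\psi_1\neq\psi_1^c$, so $\rhob$ is absolutely irreducible.
\item Every prime dividing $D$ lies in $S_0$. If $w$ is a place of $K$ above $S_0$, then $T_1^{I_w}=0$ and $H^1(K_w,T_j)=0$ for all $j$.
\item For every $j$, some element of $G_{\Ki(\mu_{p^\infty})}$ acts on $T_j$ as $-1$.
\item For every $M$ there are infinitely many primes $q\equiv1\pmod M$ with $a_q\not\equiv q+1\pmod\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chebotarev theorem, $\tr\rho(g)\equiv0\pmod{\p^m}$ for $g\notin G_K$. If $p$ did not split, the ratio of the two characters of $\rhob|_{G_{\Q_p}}$ would therefore be quadratic. This ratio has order $p-1$ on inertia, which proves (1).

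Choose $\sigma\in I_\fv$ with $\vep(\sigma)\not\equiv1\pmod p$, and a basis of $T$ in which $\rho(\sigma)=\mathrm{diag}(\vep(\sigma),1)$. For $g\notin G_K$ both $g$ and $\sigma g$ have trace zero on $T_j$, so $g$ is antidiagonal on $T_j$. Hence $G_K$ acts diagonally, and (2) follows.

Let $w$ lie above a prime $q\mid D$, and choose $g\in I_q$ outside $G_K$. On $T_1$ it has trace $0$ and determinant $1$, so $g^2\in I_w$ acts as $-1$. Together with hypothesis D this gives $T_1^{I_w}=0$ for all $w$ above $S_0$. The vanishing of $H^1$ then follows from local duality and the Euler characteristic formula. The element $g^{2p^j}$ proves (4).

The commutator of $\sigma$ and $c$ is trivial on $\Q(\mu_M)$ and does not have $1$ as an eigenvalue on $T_1$. So (5) follows from the Chebotarev theorem.
\end{proof}

\subsection{Signs}

\begin{lemma}\label{lem:cm}
There is a $p$-ordinary newform $g$ of weight two, trivial character and level prime to $p$, with complex multiplication by $K$, which satisfies hypothesis {\rm D} and has residual representation $\rhob$. The root number of $f$ over $K$ is $+1$.
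\end{lemma}

\begin{proof}
Choose a finite order character $\eta$ of $\prod_{q\mid D}\O_{K_q}^\times$ which equals $\chi$ on $\prod_{q\mid D}\Z_q^\times$ and sends $u\in\O_K^\times$ to $u^{-1}$. The two conditions agree on $\pm1$, so this is possible. Extend $(a)\mapsto\eta(a)a$ to a Hecke character $\Psi_0$ unramified outside $D$. Its theta series has weight two and trivial character. After conjugating $\Psi_0$ if necessary, its $p$-adic avatar equals $\vep$ on $I_\fv$ and is unramified at $\bar\fv$.

The ratio of $\psi_1$ to the reduction of this avatar is unramified at $p$. It is trivial on the ideles of $\Q$, because both characters induce to representations of determinant $\vep$. Let $\Psi$ be the product of $\Psi_0$ with the Teichm\"uller lift of this ratio. Then $\Psi$ is ramified at an inert prime only if $\rhob$ is, and we take $g$ to be its theta series.

The root number of $g$ over $K$ is the square of its root number over $\Q$, so it is $+1$. We compare the local root numbers of $f$ and $g$ over $K$. They agree at infinity and at inert primes outside $S_0$, and the two places above a split prime cancel. At a place above $S_0$ neither representation has inertia invariants, so the local root number is Deligne's modified constant $\vep_0$. By \cite[Th\'eor\`eme 6.5]{Deligne}, this constant modulo $\p$ depends only on $\rhob$. The two local signs are thus congruent, hence equal.
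\end{proof}

\section{Theta elements}\label{sec:theta}

\subsection{The $p$-adic $L$-function}

By Lemma~\ref{lem:cm} and the theorem of Tunnell and Saito \cite{Tunnell,Saito}, there is a definite quaternion algebra $B\supset K$, split at all primes outside $S_0$, with the following property: $f$ transfers to $B$, and the local component at each $q\in S_0$ has a unique line fixed by $K_q^\times$. For $q\notin S_0$ choose an Eichler order $R_q\subset B_q$ of level $N$ containing $\O_K\otimes\Z_q$. We write hats for finite adeles. There is then a locally constant function
$$\varphi:B^\times\backslash\hB^\times/\hQ^\times\longrightarrow\O,$$
non-zero modulo $\p$ and unique up to a unit, which is right invariant under $R_q^\times$ for $q\notin S_0$ and under $K_q^\times$ for $q\in S_0$, and on which the Hecke operator $\mathsf T_q$ acts by $a_q$ for $q\nmid N$.

\begin{definition}
Let $1\leq j\leq\infty$. A \emph{test function} is a locally constant function $\phi:B^\times\backslash\hB^\times/\hQ^\times\to\O/\p^j$ which is right invariant under $\hat\O_K^\times$, $R_p^\times$ and $\prod_{q\mid D}K_q^\times$, and which satisfies $\mathsf T_q\phi=a_q\phi$ for $q=p$ and for almost all $q$.
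\end{definition}

Identify $R_p$ with $M_2(\Z_p)$ so that $K_p$ is diagonal, and put $g_n=\left(\begin{smallmatrix}p^n&1\\0&1\end{smallmatrix}\right)\in B_p^\times$. Let $x_0$ be the vertex of the Bruhat--Tits tree fixed by $R_p^\times$. The vertex $x_n=g_nx_0$ is at distance $n$ from the apartment of $K_p^\times$. Let $\G_n=\Pic(\Z+p^n\O_K)$, viewed as a quotient of $\hK^\times$, and let $\G=\varprojlim\G_n$. Then $\Gamma=\G/\Delta$, where $\Delta$ is the finite torsion subgroup of $\G$.

Let $\alpha$ be the unit root of $x^2-a_px+p$. For a test function $\phi$, the elements
$$\alpha^{-n}\sum_{a\in\G_n}\bigl(\phi(ag_n)-\alpha^{-1}\phi(ag_{n-1})\bigr)[a]\qquad(n\geq1)$$
are compatible, since $\mathsf T_p\phi=a_p\phi$. Let $\theta(\phi)\in\Lambda/\p^j$ be the image of their limit. As in \cite{BD,PW}, we set
$$L_p(\Ki,f)=\theta(\varphi)\,\theta(\varphi)^*,$$
where $*$ inverts the elements of $\Gamma$. By the explicit Waldspurger formula of \cite{CST}, there is a non-zero period $\Omega$ such that
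\begin{equation}\label{eq:interp}
\xi\bigl(L_p(\Ki,f)\bigr)=\frac{p^n}{\alpha^{2n}}\cdot\frac{L(f/K,\xi,1)}{\Omega}
\end{equation}
for every finite order character $\xi$ of $\Gamma$ of conductor $p^n>1$.

\subsection{The analytic $\mu$-invariant}

View $\chi$ as a character of $\hQ^\times/\Q^\times_{>0}$, and let $\hB^\pm$ be the set of $b\in\hB^\times$ with $\chi(\Nrd b)=\pm1$. Write $\phi=\phi^++\phi^-$ with $\phi^\pm$ supported on $\hB^\pm$. Let $\hB^1$ be the kernel of $\Nrd$. Since $\Nrd B^\times=\Q^\times_{>0}$, class field theory gives
\begin{equation}\label{eq:plus}
\hB^+=B^\times\hK^\times\hB^1 .
\end{equation}
As $p$ splits, $B_p^\times\subset\hB^+$.

\begin{lemma}\label{lem:eis}
Let $\phi:B^\times\backslash\hB^\times/\hQ^\times\to\O/\p^j$ be locally constant, with $\mathsf T_q\phi=a_q\phi$ for almost all $q$. Suppose that $\phi$ is constant on $b\SL_2(\Q_r)$ for some $b\in\hB^\times$ and some prime $r\nmid N$. Then $\phi$ vanishes on $b\hB^1$.
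\end{lemma}

\begin{proof}
By strong approximation $\phi$ is constant on $b\hB^1$. Let $U$ be a compact open subgroup fixing $\phi$. If $M$ is sufficiently divisible and $q\equiv1\pmod M$, then all $\mathsf T_q$-translates of $b$ lie in $B^\times b\hB^1U$. Thus $(a_q-q-1)\phi(b)=0$, and we apply Lemma~\ref{lem:rep}(5).
\end{proof}

We use the following consequence of Ratner's theorem \cite{Vunif,Cornut,Shah}. If $L_1,\dots,L_s$ are cocompact lattices in $\SL_2(\Q_p)$ containing $-1$, no two of which are commensurable, then the diagonal has dense image in $\prod_iL_i\backslash\SL_2(\Q_p)$.

\begin{proposition}\label{prop:ratner}
A test function $\phi$ satisfies $\theta(\phi)=0$ if and only if $\phi^+=0$.
\end{proposition}

\begin{proof}
The points $ag_n$ lie in $\hB^+$, so one implication is clear. Assume that $\theta(\phi)=0$.

Let $\Delta_0\subset\Delta$ be the image of $\prod_{q\mid D}K_q^\times$. Its order is prime to $p$. If an idele $a$ with $a_p=1$ has finite order in $\G$, then some power of $a$ has the form $xzu$ with $x\in K^\times$, $z\in\hQ^\times$, $u\in\hat\O_K^\times$ and $u_p=1$. Looking at $p$ shows that $x\in\Q^\times$. So the ideal of $a$ is a rational multiple of a product of ramified primes, and $a$ maps into $\Delta_0$.

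Choose ideles $\delta_1=1,\delta_2,\dots,\delta_s$ representing $\Delta/\Delta_0$. By the preceding paragraph, their $p$-components are distinct modulo $K^\times\Q_p^\times$. Choose $n_0\geq1$ such that $\Delta$ injects into $\G_{n_0}$. Then $\theta(\phi)=0$ implies that
\begin{equation}\label{eq:van}
\sum_i\bigl(\phi(a\delta_ig_n)-\alpha^{-1}\phi(a\delta_ig_{n-1})\bigr)=0\qquad(a\in\hK^\times,\ n\geq n_0).
\end{equation}

Fix $a\in\hK^\times$ with $a_p=1$. For a vertex $x=gx_0$ write $\phi(bx)=\phi(bg)$. For $h=(h_i)\in\SL_2(\Q_p)^s$ and an oriented edge $e=(x\to y)$, put
$$\Phi(h,e)=\sum_i\bigl(\phi(a\delta_ih_iy)-\alpha^{-1}\phi(a\delta_ih_ix)\bigr).$$
The $i$th term is left invariant in $h_i$ under a cocompact lattice $L_i\ni-1$, the conjugate by $\delta_{i,p}$ of a $p$-arithmetic group of norm one elements of $B$. Such arithmetic groups have commensurator $B^\times\Q_p^\times$ in $B_p^\times$, and this meets $K_p^\times$ in $K^\times\Q_p^\times$. So no two of the $L_i$ are commensurable, and the diagonal is dense in $Y=\prod L_i\backslash\SL_2(\Q_p)$.

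By (\ref{eq:van}), $\Phi(1,e)=0$ whenever $e$ points away from the apartment and ends at distance at least $n_0$ from it. Consider the non-backtracking paths of length $d$ starting at any given vertex. Once such a path steps away from the apartment it continues to do so, and at most two paths of each length never step away. So the number of these paths whose last edge $e$ has $\Phi(1,e)\neq0$ is at most a constant $C_0$, independent of $d$ and of the vertex.

Let $\mathcal E_d$ be the set of last edges of such paths starting at $x_0$. We have shown that
$$\#\{e\in\mathcal E_d:\Phi(h,e)\neq0\}\leq C_0$$
for diagonal $h$. By density this holds for all $h\in Y$. Give $Y$ its invariant probability measure. The measure of the open set $\{h:\Phi(h,e)\neq0\}$ depends only on the $\SL_2(\Q_p)$-orbit of $e$, so it is at most $C_0/\#\mathcal E_d$ for $e\in\mathcal E_d$. Each orbit contains $\mathcal E_d$ for infinitely many $d$. These open sets are therefore empty, and $\Phi=0$.

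Put $\phi_\alpha(b)=\phi(bg_1)-\alpha^{-1}\phi(b)$. Varying $h_1$ alone, we see that $\phi_\alpha$ is constant on $ag\SL_2(\Q_p)$ for every $g\in B_p^\times$. By Lemma~\ref{lem:eis} and (\ref{eq:plus}), $\phi_\alpha$ vanishes on $\hB^+$. For $b\in\hB^+$, the function $x\mapsto\phi(bx)$ therefore takes the same value at any two vertices with a common neighbour. Hence $\phi$ is constant on $b\SL_2(\Q_p)$, and $\phi(b)=0$ by Lemma~\ref{lem:eis}.
\end{proof}

Let $\nu\leq\infty$ be the largest exponent such that $\varphi^+\equiv0\pmod{\p^\nu}$.

\begin{corollary}\label{cor:an}
We have $\mu(\theta(\varphi))=\nu\leq m$.
\end{corollary}

\begin{proof}
For the equality, apply Proposition~\ref{prop:ratner} to $\varphi$ modulo each power of $\p$. If $\nu>0$, then $\varphi^-\not\equiv0\pmod\p$. For inert $\ell\nmid N$ the operator $\mathsf T_\ell$ interchanges $\hB^+$ and $\hB^-$, so $a_\ell\varphi^-=\mathsf T_\ell\varphi^+$. Thus $a_\ell\in\p^\nu$.
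\end{proof}

\subsection{A derivative}\label{sec:der}

Let $r\nmid N$ be an inert prime with $r\equiv-1\pmod p$. The group $K_r^\times/\Q_r^\times(1+r\O_{K_r})$ is cyclic of order $r+1$. Choose a generator $\sigma\in\O_{K_r}^\times$. In the tree at $r$, the powers of $\sigma$ permute simply transitively the neighbours of the vertex fixed by $R_r^\times$. Let $h_r\in B_r^\times$ carry this vertex to a neighbour, and put
$$\varphi_r(b)=\sum_{i=1}^ri\,\varphi(b\sigma^ih_r)\bmod\p .$$
Then $\varphi_r(b\sigma)-\varphi_r(b)=(r+1)\varphi(bh_r)-a_r\varphi(b)=0$ in $k$. So $\varphi_r$ is a test function with values in $k$.

\begin{proposition}\label{prop:der}
If $\nu>0$, then $\theta(\varphi_r)\neq0$ in $k[[t]]$.
\end{proposition}

\begin{proof}
Identify the neighbours with $\mathbf P^1(\F_r)$. Any $\GL_2(\F_r)$-submodule of $k[\mathbf P^1(\F_r)]$ which contains a non-constant vector contains all differences $[x]-[y]$. Indeed, it contains a vector which is non-constant on the affine line. Subtracting its average under translations gives a non-zero vector of sum zero supported on the affine line. Such vectors form an irreducible module for the affine group, and this module contains $[0]-[1]$.

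Suppose that $\theta(\varphi_r)=0$, so that $\varphi_r^+=0$. We apply the above to $\sum i[\sigma^ih_r]$. It shows that $\varphi\bmod\p$ is constant on the $r+1$ neighbours of any $b\in\hB^+$. Then $\varphi\bmod\p$ is constant on $b'\SL_2(\Q_r)$ for every $b'\in\hB^-$, and $\varphi^-\equiv0$ by Lemma~\ref{lem:eis}. Since $\nu>0$, this contradicts the normalization of $\varphi$.
\end{proof}

\section{Selmer groups}\label{sec:sel}

\subsection{Passage to finite level}

Primes which do not split in $K$ split completely in $\Ki/K$. Primes which split in $K$ are finitely decomposed in $\Ki$. Call a class in $H^1(\Ki,A)$ or $H^1(K_n,T_j)$ \emph{ordinary} if, at each place $w\mid p$ of $\Ki$, its image in the cohomology of $F^-$ vanishes on the inertia group of $K_{\infty,w}$. Following \cite{PW}, $\Sel(\Ki,f)$ is the group of ordinary classes in $H^1(\Ki,A)$ which are locally trivial at all $w\nmid p$. For an elliptic curve this is the classical Selmer group \cite[\S2]{G99}.

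It is more convenient to use the group $\cS$ of all ordinary classes in $H^1(\Ki,A)$ which are unramified outside $S$. An unramified class at a place outside $S$ is locally trivial, and the local cohomology above $S_0$ vanishes. There are only finitely many other places above $N$. So $\cS/\Sel(\Ki,f)$ is cofinitely generated over $\O$, and
$$X:=\cS^\vee\otimes_\Lambda\Lambda_\p=\Sel(\Ki,f)^\vee\otimes_\Lambda\Lambda_\p .$$
This is a finitely generated module over the discrete valuation ring $\Lambda_\p$. The Selmer group is cotorsion exactly when $X$ has finite length, and this length is then its $\mu$-invariant.

Let $\cS_{n,j}$ be the group of ordinary classes in $H^1(K_n,T_j)$ which are unramified outside $S$. By Lemma~\ref{lem:rep}(4) we have $A^{G_{\Ki}}=0$, so $\cS_{n,j}=\cS[\p^j]^{\Gal(\Ki/K_n)}$. The structure theory of $\Lambda$-modules gives
\begin{equation}\label{eq:control}
\len_\O\cS_{n,j}=p^n\len_{\Lambda_\p}(X/\p^jX)+O(1).
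\end{equation}
Here and below, implied constants and constants called $C$ may depend on $j$ and on the auxiliary prime $r$, but not on $n$.

The determinant on $T_j$ induces local Tate pairings $\langle\ ,\ \rangle_w$ with values in $\O/\p^j$.

\begin{lemma}\label{lem:local}
There is a constant $C$ with the following property. For every ordinary class $s\in H^1(K_n,T_j)$, the class $t^Cs$ is trivial at all places above $N$ and comes from $H^1(K_{n,w},F^+T_j)$ at all $w\mid p$. In particular, $\langle t^Cs,t^Cs'\rangle_w=0$ for ordinary classes $s,s'$ and all $w$ above $S$.
\end{lemma}

\begin{proof}
For $w\mid N$, the group $H^1(K_{n,w},T_j)$ has length at most $4j$, and it vanishes above $S_0$. For $w\mid p$, the image of $s$ in $H^1(K_{n,w},F^-T_j)$ is inflated from $\Gal(K_{\infty,w}^{\rm ur}/K_{n,w})$. This group has two topological generators, so the inflated classes form a module of length at most $2j$. The number of places above the split primes of $S$ is bounded. So the obstruction lies in a $\Lambda$-module of bounded length, which is killed by a fixed power of $t$.
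\end{proof}

\subsection{Kolyvagin primes}

A prime $\ell\notin S$ is a \emph{$j$-Kolyvagin prime} if it is inert in $K$, $\ell\equiv-1\pmod{p^j}$, and $a_\ell\equiv0\pmod{\p^j}$. Then $\Frob_\ell$ acts on $T_j$ with eigenvalues $1$ and $-1$, and $G_{K_\ell}$ acts trivially. Thus $H^1(K_\ell,T_j)=\Hom(K_\ell^\times,T_j)$. A local class is \emph{transverse} if it vanishes on $\Q_\ell^\times$. Transverse classes are all multiples of one character $K_\ell^\times\to\Z/p^j\Z$, so they pair to zero with each other.

For a $j$-Kolyvagin prime $r$, let $\cS^r_{n,j}$ be the group of ordinary classes in $H^1(K_n,T_j)$ which are unramified outside $S\cup\{r\}$. Let $\cS^{\rm tr}_{n,j}\subset\cS^r_{n,j}$ be the subgroup of classes which are transverse at every place above $r$.

\begin{lemma}\label{lem:cheb}
If $s\in H^1(K_n,T_j)$ is non-zero, then there are infinitely many $j$-Kolyvagin primes $\ell$ such that $s$ is non-zero at some place above $\ell$.
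\end{lemma}

\begin{proof}
Let $L=K_n(T_j,\mu_{p^j})$. By Lemma~\ref{lem:rep}(4), a central element of $\Gal(L/K_n)$ acts as $-1$. So $s$ and its conjugate $s^c$ restrict to non-zero $G_{K_n}$-equivariant homomorphisms $G_L\to T_j$. For $h\in G_L$ we have
$$s\bigl((ch)^2\bigr)=c\cdot s^c(h)+s(h).$$
If this vanished for all $h$, then $c$ would commute with $G_{K_n}$ on the image of $s^c$. The $\p$-torsion of this image contains one of the lines $\psi_1,\psi_1^c$. These are distinct as characters of $G_{K_n}$ and are interchanged by $c$, a contradiction. So $s((ch)^2)\neq0$ for some $h$. Now take primes $\ell$ with Frobenius $ch$ in a sufficiently large finite Galois extension of $\Q$.
\end{proof}

\section{Annihilators}\label{sec:ann}

\subsection{Statement}

\begin{theorem}\label{thm:ann}~
\begin{enumerate}
\item For each $j$ there is a constant $C$ such that $t^C\theta(\varphi)\,\cS_{n,j}=0$ for all $n$.
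\item For each $1$-Kolyvagin prime $r$ there is a constant $C$ such that $t^C\theta(\varphi_r)\,\cS^{\rm tr}_{n,1}=0$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ann}
We have $\p^\nu X=0$.
\end{corollary}

\begin{proof}
Since $t$ is a unit in $\Lambda_\p$, part (1) and Corollary~\ref{cor:an} give $\p^\nu X\subset\p^jX$ for every $j$.
\end{proof}

\subsection{Shimura curves}

Fix a prime $q_0\mid D$. Choose a compact open subgroup $U=\prod U_q$ of $\hB^\times$ fixing $\varphi$, with $U_q=R_q^\times$ for $q\notin S_0$ and $U_q\supset\O_{K_q}^\times$ for $q\in S_0-\{q_0\}$. We take $U_{q_0}$ so small that $B^\times/\Q^\times$ acts freely on $\hB^\times/\hQ^\times U$. Put $\mathcal Y=B^\times\backslash\hB^\times/\hQ^\times U$.

Let $\ell$ be a $j$-Kolyvagin prime. Let $B'$ be the quaternion algebra obtained from $B$ by switching the invariants at $\ell$ and $\infty$, and identify the finite adeles of $B$ and $B'$ away from $\ell$. Let $\mathcal X/\Q$ be the Shimura curve for $B'$ of level $\hQ^\times U^{(\ell)}\O_{B'_\ell}^\times$, and let $J=\Pic^0(\mathcal X)$. The curve $\mathcal X$ need not be geometrically connected. We use the following standard facts; see \cite{BC}, \cite[\S5]{BD} and, for general level, \cite[\S1]{Nek}.

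\begin{enumerate}
\item[(a)] $J$ has good reduction outside $N\ell$. The relation $\Frob_q^2-\mathsf T_q\Frob_q+q=0$ holds on the Tate module $\Ta_p(J)$ for $q\nmid N\ell p$. The Atkin--Lehner involution $w_\ell$ is defined over $\Q$ and commutes with the $\mathsf T_q$.

\item[(b)] Over $\O_{K_\ell}$, the curve $\mathcal X$ has a regular, split, totally degenerate semistable model. The dual graph of the special fibre has vertex set $\mathcal Y\times\Z/2\Z$, compatibly with the $\mathsf T_q$ for $q\nmid N\ell$. The vertex $(y,i)$ is joined to $(y',i+1)$ for the $\ell+1$ points $y'$ in $\mathsf T_\ell y$. Frobenius and $w_\ell$ induce the same involution of the graph, and it sends $(y,i)$ to $(y,i+1)$.

\item[(c)] Let $\mathcal H$ be the first homology group of the graph and $\mathcal H^*$ its $\Z$-dual. Then $J(K_\ell)=\Hom(\mathcal H,K_\ell^\times)/\mathcal H$, and there is an exact sequence
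$$0\to\mathcal H^*\otimes\Z_p(1)\to\Ta_p(J)\to\mathcal H\otimes\Z_p\to0,$$
equivariant for $G_{\Q_\ell}$, $w_\ell$ and the $\mathsf T_q$. View $\mathcal H^*$ as a quotient of the group of $1$-chains. The boundary map induces a map $\partial$ from $\mathcal H^*$ to the cokernel of the Laplacian on $0$-chains. Let $P$ be a divisor supported on $K_\ell$-points, of degree zero on each geometric component, and let $u\in\Hom(\mathcal H,K_\ell^\times)$ lift its class. Then $\partial(\ord u)$ is, up to a fixed sign, the class of the reduction of $P$.

\item[(d)] To each $b\in\hB^\times$ with $b_\ell=1$ is attached a CM point $x(b)\in\mathcal X(K^{\rm ab})$. With a suitable normalization of the reciprocity map, $a\in\hK^\times$ sends $x(b)$ to $x(a^{(\ell)}b)$. In particular $\ell\O_K$ splits completely in its field of definition. For a suitable place $\lambda$ of $\bar\Q$ above $\ell$, every $x(b)$ reduces to the component $(b,0)$.
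\end{enumerate}

Let $\mathsf F\in G_{\Q_\ell}$ be a Frobenius element at $\lambda$. Trivialize $\Z_p(1)$, and let $\tau_\ell:I_\ell\to\Z_p$ be the tame character. Write $\delta$ for the Kummer map of $J$.

\begin{proposition}\label{prop:proj}
Let $e\in T_j$ generate one of the two eigenlines of $\mathsf F$. There is a $G_\Q$-equivariant $\O$-linear map $\pi_e:\Ta_p(J)\otimes\O\to T_j$, with $\pi_e\mathsf T_q=a_q\pi_e$ for $q\nmid N\ell$, which has the following property. If $P=\sum c_i\,x(b_i)$, with $c_i\in\O$, has degree zero on each geometric component, then the restriction of $\pi_e(\delta P)$ to $I_\ell$ is
$$\Bigl(\sum c_i\varphi(b_i)\Bigr)\,\tau_\ell\cdot e .$$
\end{proposition}

\begin{proof}
Write $\mathsf Fe=-\epsilon e$ with $\epsilon=\pm1$. Let $\cT=\Ta_p(J)\otimes\O/\p^j$, and let $\cT_0=\mathcal H^*\otimes\O/\p^j$ be the submodule given by (c). Since $a_\ell\equiv\ell+1\equiv0$, the function $(y,i)\mapsto\epsilon^i\varphi(y)$ on the graph is harmonic modulo $\p^j$. Composing it with $\partial$ gives a functional $\beta:\cT_0\to\O/\p^j$ with $\beta\mathsf T_q=a_q\beta$ and $\beta w_\ell=\epsilon\beta$.

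By (b) and (c), $\mathsf Fw_\ell$ acts as $\ell=-1$ on $\cT_0$ and as $+1$ on $\cT/\cT_0$. So $(1-\mathsf Fw_\ell)/2$ is a projector of $\cT$ onto $\cT_0$, which commutes with $\mathsf F$, $w_\ell$ and the $\mathsf T_q$. We use it to extend $\beta$ to $\cT$. The extension satisfies $\beta\mathsf F=-\epsilon\beta$. It factors through the largest quotient $\cT'$ of $\cT$ on which $\mathsf T_q=a_q$ for all $q\nmid N\ell$.

We claim that $\O[G_\Q]$ acts on $\cT'$ through its surjection onto $\End(T_j)$. The argument is that of \cite{BLR}. Let $\dagger$ be the anti-involution of the group ring with $g^\dagger=\vep(g)g^{-1}$. By (a) and the Chebotarev theorem, $x+x^\dagger=\tr\rho(x)$ on $\cT'$ for every $x$. Let $\mathfrak a$ be the annihilator of $T_j$. For $x\in\mathfrak a$ and any $y$ we get $xy=-(xy)^\dagger=y^\dagger x$ on $\cT'$. Evaluating $xyz$ in two ways shows that all additive commutators kill $\mathfrak a\cT'$. If $\mathfrak a\cT'\neq0$, we obtain a character $\eta:G_\Q\to\bar k^\times$ with $\eta+\vep\eta^{-1}=\tr\rhob$. This contradicts the absolute irreducibility of $\rhob$ and proves the claim.

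Hence $\cT'=T_j\otimes\mathcal W$, with $G_\Q$ acting on the first factor and $w_\ell$ on the second. Let $e'$ generate the other eigenline of $\mathsf F$. Then $\beta$ kills $e'\otimes\mathcal W$. Put $\beta_0(z)=\beta(e\otimes z)$ and $\pi_e=1\otimes\beta_0$. Then $\pi_ew_\ell=\epsilon\pi_e$, and $\beta$ is the $e$-coordinate of $\pi_e$. For $y\in\cT_0$ we have
$$\mathsf F\pi_e(y)=-\pi_e(w_\ell y)=-\epsilon\pi_e(y),$$
so that $\pi_e(y)=\beta(y)e$. With $u$ as in (c), the restriction of $\delta P$ to $I_\ell$ is $\tau_\ell\cdot\ord u$. The formula now follows from (c) and (d), after changing the sign of $\pi_e$ if necessary.
\end{proof}

The classes $\pi_e(\delta P)$ are unramified outside $S\cup\{\ell\}$ by (a). At a place above $p$, the map $J[p^j]\to F^-T_j$ induced by $\pi_e$ kills the connected part of $J[p^j]$, by Raynaud's full faithfulness theorem over $\Z_p$ \cite{Raynaud}. The image of $\pi_e(\delta P)$ in the cohomology of $F^-T_j$ therefore comes from the Kummer class of the reduction of $P$, and it is unramified. Both properties are preserved by corestriction.

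\subsection{Heegner classes}

By Lemma~\ref{lem:rep}(5) we may fix a split prime $q_1\notin S$ such that $\mathsf T_{q_1}$ preserves the geometric components of $\mathcal X$ and $a_{q_1}-q_1-1$ is a unit. Given $n$, choose $n'\geq1$ such that $\Gamma_n$ is a quotient of $\G_{n'}$. Put
$$P(b)=(\mathsf T_{q_1}-q_1-1)\bigl(x(bg_{n'})-\alpha^{-1}x(bg_{n'-1})\bigr).$$
Let $H$ be the abelian extension of $K$ corresponding to $\hQ^\times(\hK^\times\cap g_{n'}Ug_{n'}^{-1})$. Then $P(1)$ is defined over $H$. The kernel of $\Gal(H/K)\to\G_{n'}$ is a quotient of $\O_{K_{q_0}}^\times/\Z_{q_0}^\times$, so its order is prime to $p$, and it fixes $\varphi$.

Let $\kappa\in H^1(K_n,T_j)$ be the corestriction of $\pi_e(\delta P(1))$. It is ordinary and unramified outside $S\cup\{\ell\}$. Write $\sum_\gamma\theta_\gamma[\gamma]$ for the image of $\theta(\varphi)$ in $(\O/\p^j)[\Gamma_n]$. After we scale $\kappa$ by a unit, Proposition~\ref{prop:proj} and (d) give
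\begin{equation}\label{eq:res}
(\gamma\kappa)|_{I_\ell}=\theta_\gamma\,\tau_\ell\cdot e\qquad(\gamma\in\Gamma_n).
\end{equation}

Now let $j=1$ and let $r\neq\ell$ be a $1$-Kolyvagin prime, with $\sigma$ and $h_r$ as in Section~\ref{sec:der}. The divisor $P(h_r)$ is defined over a cyclic extension $H'/H$ of degree $r+1$, with Galois group generated by $\sigma$. The prime $r$ splits completely in $H/K$ and is totally ramified in $H'/H$. The norm of $P(h_r)$ to $H$ is $\mathsf T_rP(1)$. Since $r+1\equiv a_r\equiv0$, the class
$$\pi_e\Bigl(\delta\sum_{i=1}^ri\,\sigma^iP(h_r)\Bigr)\in H^1(H',T_1)$$
is fixed by $\sigma$. We have $T_1^{G_{H'}}=0$, because $c$ acts on $\Gal(H'/K)$ by inversion while $\psi_1\psi_1^c=\vep\neq1$. So this class descends uniquely to $H$. Let $\kappa_r$ be the corestriction of the descended class to $K_n$.

As $H'/H$ is unramified outside $r$, the class $\kappa_r$ is ordinary and unramified outside $S\cup\{\ell,r\}$. At a place of $H'$ above $r$, the variety $J$ has good reduction and $\sigma$ acts trivially on the residue field. The reduction of $\sum i\sigma^iP(h_r)$ is therefore $r(r+1)/2$ times that of $P(h_r)$, and it is divisible by $p$. So the descended class becomes trivial over each such completion of $H'$. The norm group of this completion contains $\Q_r^\times$, and hence $\kappa_r$ is transverse above $r$. Finally, $\ell$ splits completely in $H'/K$. So after scaling by a unit, $\kappa_r$ satisfies (\ref{eq:res}) with $\theta(\varphi_r)$ in place of $\theta(\varphi)$.

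\subsection{Proof of Theorem~\ref{thm:ann}}

Let $s\in\cS_{n,j}$, and let $C$ be as in Lemma~\ref{lem:local}. It does not depend on $\ell$. Apply the global reciprocity law to $t^C\kappa$ and $t^Cs$. The terms above $S$ vanish by Lemma~\ref{lem:local}. The terms outside $S\cup\{\ell\}$ vanish because both classes are unramified there. Hence
$$\sum_{w\mid\ell}\langle t^C\kappa,t^Cs\rangle_w=0 .$$
The adjoint of $t$ is a unit multiple of $t$, and $\cS_{n,j}$ is a $\Lambda$-module. So for all $s\in\cS_{n,j}$ we have
$$\sum_{\gamma\in\Gamma_n}\langle\gamma\kappa,\gamma t^{2C}s\rangle_\lambda=0 .$$
The class $s$ is unramified above $\ell$. By (\ref{eq:res}), this sum is a unit multiple of
$$\det\bigl(e,\ (t^{2C}\theta(\varphi)s)(\mathsf F^2)\bigr).$$
Using both eigenvectors $e$, we see that $t^{2C}\theta(\varphi)s$ vanishes at $\lambda$. Replacing $s$ by its $\Gamma_n$-conjugates, we see that it vanishes at every place above $\ell$. This holds for every $j$-Kolyvagin prime $\ell$, so $t^{2C}\theta(\varphi)s=0$ by Lemma~\ref{lem:cheb}.

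Part (2) is proved in the same way, with $\kappa_r$ in place of $\kappa$ and $\ell\neq r$. The additional terms above $r$ vanish because both classes are transverse there. \qed

\section{The $\mu$-invariants}\label{sec:mu}

\subsection{A dichotomy}

\begin{theorem}\label{thm:dich}
Let $f$ satisfy hypothesis {\rm D}, with $1\leq m\leq\infty$. Then exactly one of the following holds:
\begin{enumerate}
\item[(I)] $\nu=0$ and $X=0$;
\item[(II)] $\nu=m$ and $X\cong(\Lambda_\p/\p^m)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\nu=0$, then $X=0$ by Corollary~\ref{cor:ann}. Assume that $\nu>0$. Fix an integer $j$ with $1\leq j\leq m$ and a $j$-Kolyvagin prime $r$.

By Proposition~\ref{prop:der}, $\theta(\varphi_r)$ is a unit times a power of $t$. By Theorem~\ref{thm:ann}(2), a fixed power of $t$ therefore kills $\cS^{\rm tr}_{n,1}$. The $t$-torsion of this group lies in the finite group $\cS^r_{0,1}$, so its length is bounded. Since $\cS^{\rm tr}_{n,j}[\p]=\cS^{\rm tr}_{n,1}$, we obtain
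\begin{equation}\label{eq:tr}
\len\cS^{\rm tr}_{n,j}=O(1).
\end{equation}
The kernel of the localization map from $\cS_{n,1}$ to the unramified cohomology above $r$ lies in $\cS^{\rm tr}_{n,1}$, and the target has length $2p^n$. By (\ref{eq:control}) and (\ref{eq:tr}), $X$ is generated by two elements.

We next bound $X$ from below. Each of our Selmer groups is the direct sum of a $\psi_j$-part and a $\psi_j^c$-part, and these are interchanged by $c$. Let $R=(\O/\p^j)[\Gamma_n]$, a ring of length $jp^n$, and let
$$M=\Ind_K^\Q(\psi_j\otimes R),$$
where $G_K$ acts on $R$ through the inverse of the tautological character. By Shapiro's lemma, $H^1(\Q,M)=H^1(K_n,\psi_j)$. Let $\mathcal L\subset H^1(\Q,M)$ be the $\psi_j$-part of $\cS^r_{n,j}$.

The module $M$ is free of rank two over $R$. Its determinant is $\vep$, since $c$ inverts $\Gamma_n$. The determinant pairing $M\times M\to R(1)$ is alternating, so it induces \emph{symmetric} $R$-bilinear pairings on the local groups $H^1(\Q_q,M)$.

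The group $G_{K_r}$ acts trivially on $M$, and $\Frob_r$ has eigenlines $M^+$ and $M^-$. Let $u$ and $\tau$ be surjections $K_r^\times\to\Z/p^j\Z$, with $u$ unramified and $\tau$ transverse. Conjugation fixes $u$ and negates $\tau$, so
$$H^1(\Q_r,M)=M^+u\oplus M^-\tau\cong R\oplus R .$$
Write $(x(s),y(s))$ for the coordinates of $s\in\mathcal L$ in this decomposition. The kernels of $x$ and $y$ are the $\psi_j$-parts of $\cS^{\rm tr}_{n,j}$ and $\cS_{n,j}$ respectively. We have $u\cup u=\tau\cup\tau=0$, while $u\cup\tau$ generates $H^2(K_r,\Z/p^j\Z)$. So the pairing at $r$ is a unit multiple of $xy'+x'y$.

Let $s\in\mathcal L$. By Lemma~\ref{lem:local}, the class $t^Cs$ is trivial at primes dividing $N$. At $p$ it comes from the rank one summand of $M$ belonging to $\fv$, which is isotropic. The reciprocity law therefore gives
\begin{equation}\label{eq:iso}
t^{2C}\bigl(x(s)y(s')+x(s')y(s)\bigr)=0\qquad(s,s'\in\mathcal L).
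\end{equation}

We estimate the length of $\mathcal L$ by the Greenberg--Wiles formula \cite[Theorem 2.19]{DDT}. Since $H^0(\Q,M)=0$, it is at least the sum over all places of the length of the local condition minus the length of the local $H^0$. The real place contributes $-jp^n$. The prime $r$ contributes $jp^n$. The primes dividing $N$ contribute non-negative amounts. The local condition at $p$ contains $H^1(K_\fv,\psi_j\otimes R)$, and $H^0(\Q_p,M)$ has bounded length, so $p$ contributes at least $jp^n-O(1)$. Thus
$$\len\mathcal L\geq jp^n-O(1).$$

By (\ref{eq:tr}), the ideal $x(\mathcal L)$ of $R$ then has bounded colength. After increasing $C$, we may choose $s_0\in\mathcal L$ with $x(s_0)=t^C$. Taking $s=s'=s_0$ in (\ref{eq:iso}) gives $t^{3C}y(s_0)=0$, as $p$ is odd. Taking $s'=s_0$ then gives $t^{4C}y(s)=0$ for all $s\in\mathcal L$. So $y(\mathcal L)$ has bounded length, and $\ker y$ has length at least $jp^n-O(1)$. Adding the $\psi_j^c$-part, we find that
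$$\len\cS_{n,j}\geq2jp^n-O(1).$$
By (\ref{eq:control}), $X/\p^jX$ has length at least $2j$. Since it has two generators, it is free of rank two over $\Lambda_\p/\p^j$.

This holds for all $j\leq m$. On the other hand, $\p^\nu X=0$ and $\nu\leq m$ by Corollaries~\ref{cor:ann} and~\ref{cor:an}. It follows that $\nu=m$ and $X\cong(\Lambda_\p/\p^m)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The assertion about the root number over $K$ is Lemma~\ref{lem:cm}. By Corollary~\ref{cor:an} we have $\mu(L_p(\Ki,f))=2\nu$. In view of Theorem~\ref{thm:dich}, it remains to show that case (II) occurs exactly when $W(\rhob)=-1$.

Case (II) occurs exactly when $\cS[\p]$ is infinite. This group depends only on $\rhob$ and $S$, and adding split primes to $S$ changes it by a finite amount. Moreover $S_0$ is the set of non-split primes at which $\rhob$ ramifies. So if $g$ is any form as in Lemma~\ref{lem:cm}, then $f$ and $g$ fall into the same case.

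Since $m(g)=\infty$, the form $g$ is in case (II) exactly when $L_p(\Ki,g)=0$. Let $\Psi$ be its Hecke character. For a finite order character $\xi$ of $\Gamma$,
$$L(g/K,\xi,1)=L(\Psi\xi,1)\,L(\Psi\xi^{-1},1).$$
The character $\xi$ has odd order and is locally trivial at all non-split places. So $\Psi\xi$ has the same root number as $\Psi$, which is that of $g$. If this sign is $-1$, then all of the above values vanish. If it is $+1$, then the anticyclotomic Katz $p$-adic $L$-function of $\Psi$ has finite $\mu$-invariant \cite{Finis,Hsieh}, so all but finitely many of the values are non-zero. By (\ref{eq:interp}), $L_p(\Ki,g)=0$ exactly when $g$ has root number $-1$. This proves the theorem, and it also shows that $W(\rhob)$ is independent of $g$. \qed

\section{Elliptic curves}\label{sec:ell}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
The curve $E_0:y^2=x^3-x$ has complex multiplication by $K=\Q(i)$, good reduction outside $2$, and ordinary reduction at $5$. By \cite{RS}, it belongs to a family $E_z$ over $\Q(z)$ with non-constant $j$-invariant such that $E_z[5]\cong E_0[5]$ as $G_\Q$-modules for all but finitely many $z\in\Q$. If $z$ is $5$-adically close to $0$, then $E_z$ has good ordinary reduction at $5$. These values of $z$ give infinitely many $j$-invariants, of which only finitely many have complex multiplication. Fix such a $z$ for which $E_z$ has no complex multiplication.

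Choose a squarefree positive integer $d\equiv7\pmod8$, prime to $5$, which is divisible by every prime $q\equiv3\pmod4$ of bad reduction for $E_z$. Let $E$ be the quadratic twist of $E_z$ by $d$. Its $5$-torsion is isomorphic to that of the curve
$$E_0^d:\ y^2=x^3-d^2x .$$
The inert primes of bad reduction for either curve are the inert primes dividing $d$, and inertia at these primes acts on the $5$-torsion through $\{\pm1\}$, non-trivially. So both curves satisfy hypothesis D, and (1) follows from Lemma~\ref{lem:rep}.

It is classical that $E_0^d$ has root number $-1$ when $d\equiv5,6,7\pmod8$. By Theorem~\ref{thm:main}, the Selmer group of $E$ over $\Ki$ is cotorsion, and $X\cong(\Lambda_\p/5^m)^2$ with $m\geq1$. Mazur's control theorem \cite[Theorem 1.2]{G99} and (\ref{eq:control}) then give (3).

Finally, let $E'$ be $K$-isogenous to $E$. Its Selmer group is cotorsion, since this property is invariant under isogeny. The $G_K$-module $E'[5]$ contains $\psi_1$ or $\psi_1^c$, and by symmetry we may assume that it contains $\psi_1$. The map $H^1(\Ki,\psi_1)\to H^1(\Ki,E'[5^\infty])$ is injective, because neither character has $G_{\Ki}$-invariants. It sends the $\psi_1$-part of $\cS[\p]$, which is infinite, to ordinary classes. Indeed, above $\fv$ the ramified character $\psi_1$ maps to zero in $F^-$, and above $\bar\fv$ these classes are unramified. As in Section~\ref{sec:sel}, the local conditions above $N$ cut out a subgroup of finite index. So the Selmer group of $E'$ has infinite $5$-torsion, and its $\mu$-invariant is positive.
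\end{proof}

\end{document}
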